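\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\enorm}[1]{\Vert #1\Vert}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\LE}{\mathrm{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp Blichfeldt-type inequality]{A sharp Blichfeldt-type inequality for the surface area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henk and Wills conjectured in 2007 that a convex body $K\subset\R^n$ which contains $n+1$ affinely independent points of a lattice $\Lambda$ satisfies $\#(K\cap\Lambda)<\vol(K)/\det\Lambda+(n-1)!\,\F(K)/\det\Lambda_{n-1}$. Here $\F(K)$ is the surface area and $\det\Lambda_{n-1}$ is the least determinant of a sublattice of rank $n-1$. They proved this up to a factor of order $n$ in the last term, and of order $\sqrt n$ if $\Lambda=\Z^n$. We prove the stronger inequality
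\[
\#(K\cap\Lambda)\leq \frac{\vol(K)}{\det\Lambda}+\Bigl(1-\frac1{n!}\Bigr)\Bigl((n-2)!\,\frac{\F(K)}{\det\Lambda_{n-1}}-\frac{2}{n-1}\Bigr)+n
\]
for all lattices and all $n\geq2$. It is sharp in every dimension and for every number of lattice points, and we determine the cases of equality.

As consequences we obtain the conjecture with its optimal constant, and also the optimal constant for $\Z^n$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $n\geq 2$, $\Kn$ is the family of convex bodies in $\R^n$, and $\Lambda\subset\R^n$ is a lattice of full rank. We write $\LE(S)=\#(S\cap\Lambda)$ for $S\subset\R^n$, and $\vol(K)$ and $\F(K)$ for the volume and the surface area of $K\in\Kn$. The smallest determinant of a sublattice of rank $n-1$ is denoted by $\det\Lambda_{n-1}$; it equals $1$ for $\Z^n$. A lattice polytope is a polytope with vertices in $\Lambda$.

Among the classical upper bounds on $\LE(K)$ (see \cite{GW} for a survey) is Blichfeldt's inequality \cite{Bl}: if $\dim(K\cap\Lambda)=n$, then
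\begin{equation}
\LE(K)\leq n!\,\frac{\vol(K)}{\det\Lambda}+n.
\label{eq:blichfeldt}
\end{equation}
Henk and Wills \cite{HW} studied bounds in which the volume has its natural weight $1$ and the excess is charged to the surface area. Under the same hypothesis they conjectured \cite[Conjecture 1.1]{HW} that
\begin{equation}
\LE(K)<\frac{\vol(K)}{\det\Lambda}+(n-1)!\,\frac{\F(K)}{\det\Lambda_{n-1}}.
\label{eq:conjecture}
\end{equation}
Their main theorem is \eqref{eq:conjecture} for $\Z^n$ with the last term multiplied by $(\sqrt n+1)/2$, and for arbitrary lattices they needed a factor of order $n$. They verified \eqref{eq:conjecture} itself in the plane and for $\Z^3$. Since then, \eqref{eq:blichfeldt} has been sharpened for symmetric bodies by Henze \cite{He}, and bounds in terms of volume and successive minima were found by Freyer and Lucas \cite{FL} and by Wang and Xue \cite{WX}. For the surface area we know of no improvement on \cite{HW}.

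We show that \eqref{eq:conjecture} is true. In fact, once an additive constant is admitted, as in \eqref{eq:blichfeldt}, the right weight of the surface area is slightly less than $(n-2)!$.

\begin{theorem}\label{thm:main}
Let $K\in\Kn$ with $\dim(K\cap\Lambda)=n$. Then
\begin{equation*}
\LE(K)\leq \frac{\vol(K)}{\det\Lambda}+\Bigl(1-\frac1{n!}\Bigr)\Bigl((n-2)!\,\frac{\F(K)}{\det\Lambda_{n-1}}-\frac{2}{n-1}\Bigr)+n.
\end{equation*}
For $n\geq3$ equality holds if and only if $K$ is a lattice polytope which attains equality in \eqref{eq:blichfeldt} and whose facets all lie in lattice hyperplanes of determinant $\det\Lambda_{n-1}$. For every $n\geq 2$ there is a lattice for which equality occurs with each value $\LE(K)\geq n+1$.
\end{theorem}

Large bodies show that the weight of the volume cannot be less than $1$. With this weight, the last assertion shows that the weight of the surface area cannot be lowered, whatever the additive constant. The polytopes attaining equality in \eqref{eq:blichfeldt} were classified by Batyrev and Nill \cite{BN}.

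For $\Z^2$ the theorem is Nosarzewska's inequality $\LE(K)\leq\vol(K)+\frac12\F(K)+1$ \cite{No}. For $\Z^3$ it reads $\LE(K)\leq \vol(K)+\frac56\F(K)+\frac{13}6$, to be compared with the bound $\vol(K)+\F(K)+\frac94$ which occurs in the proof of \cite[Theorem 1.2]{HW}.

Absorbing the additive constant gives the conjecture in its sharp form.

\begin{corollary}\label{cor:conjecture}
Let $K\in\Kn$ with $\dim(K\cap\Lambda)=n$. Then
\begin{equation*}
\LE(K)\leq\frac{\vol(K)}{\det\Lambda}+\Bigl(1-\frac1{(n+1)!}\Bigr)(n-1)!\,\frac{\F(K)}{\det\Lambda_{n-1}},
\end{equation*}
and in every dimension equality holds for some $\Lambda$ and $K$.
\end{corollary}

For the integral lattice, with unit vectors $e_1,\dots,e_n$, we can also determine the number which should replace $(\sqrt n+1)/2$.

\begin{corollary}\label{cor:integral}
Let $n\geq3$, $\Lambda=\Z^n$, and let $K\in\Kn$ with $\dim(K\cap\Z^n)=n$. Then
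\begin{equation*}
\LE(K)\leq\vol(K)+\frac{n+1-1/n!}{n+\sqrt n}\,(n-1)!\,\F(K).
\end{equation*}
Equality holds if and only if an isometry of $\Z^n$ maps $K$ onto $S_1=\conv\{0,e_1,\dots,e_n\}$.
\end{corollary}

The proof of Theorem \ref{thm:main} depends on the ratio of surface area to volume. If this ratio is large, or if there are no interior lattice points, we use the lower bound theorems of Barnette and Hibi. If it is small, we use the Brunn--Minkowski theorem and a bound on the covering radius. For $n\geq9$ these two ranges overlap. In smaller dimensions we close the gap by averaging the following lemma over $t$.

To state it, we define the normalized volume of a $d$-dimensional lattice polytope $Q$ as the positive integer $d!\,\vol_d(Q)/\det(\aff\, Q\cap\Lambda)$. An $n$-dimensional lattice polytope will always be written as
\begin{equation*}
P=\{x\in\R^n: a_i\cdot x\leq c_i,\ 1\leq i\leq m\},
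\end{equation*}
where the $a_i$ are primitive vectors of the polar lattice $\Lambda^\star$, $c_i\in\Z$, and the inequalities define the distinct facets $F_1,\dots,F_m$. The normalized volume of $F_i$ is denoted by $s_i$, and $\partial_tP$ is the union of the facets $F_i$ with $a_i\cdot t>0$.

\begin{lemma}\label{lem:translate}
Let $P$ be an $n$-dimensional lattice polytope, and suppose that $t\in\R^n$ is not a real multiple of a lattice vector. Then
\begin{equation*}
\LE(P)\leq\LE(P-t)+\LE(\partial_tP)+\sum_{i=1}^m s_i\,\#\{j\in\Z: 0<j<a_i\cdot t\}.
\end{equation*}
\end{lemma}

This is an oblique version of the way in which Henk and Wills count lattice points in prisms over the facets, and it rests on their bound for translates of lattice polytopes.

Section 2 contains the reductions common to all dimensions, the extremal examples, and the proof for $n=2$ and $n\geq9$. In Section 3 we prove Lemma \ref{lem:translate} and treat $4\leq n\leq8$, and Section 4 deals with $n=3$. The two corollaries are derived in Section 5.

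\section{Proof of Theorem \ref{thm:main} for $n=2$ and $n\geq9$}

If a linear subspace $L$ is spanned by lattice vectors, then (see \cite[Chapter 1]{Ma})
\begin{equation}
\det(\Lambda\cap L)=\det\Lambda\cdot\det(\Lambda^\star\cap L^\perp).
\label{eq:duality}
\end{equation}
In particular $\det\Lambda_{n-1}=\lambda_1(\Lambda^\star)\det\Lambda$, where $\lambda_1$ is the length of a shortest non-zero vector. All our statements are invariant under a common dilation of $K$ and $\Lambda$, so from now on we assume
\begin{equation*}
\lambda_1(\Lambda^\star)=1.
\end{equation*}
Passing from $K$ to $P=\conv(K\cap\Lambda)$ keeps the lattice points and does not increase the surface area, and it decreases the volume unless $K=P$. So only lattice polytopes $P$ have to be considered, also for the equality cases. Let $g=\LE(P)$, let $b$ be the number of lattice points on the boundary of $P$, and put
\begin{equation*}
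v=\frac{n!\,\vol(P)}{\det\Lambda},\qquad f=\frac{(n-1)!\,\F(P)}{\det\Lambda},\qquad s=\sum_{i=1}^m s_i,\qquad q=\frac fv .
\end{equation*}
By \eqref{eq:duality},
\begin{equation}
f=\sum_{i=1}^m\enorm{a_i}\,s_i\geq s\geq n+1,
\label{eq:fs}
\end{equation}
and $f=s$ means that all facets lie in lattice hyperplanes of minimal determinant. The inequality of Theorem \ref{thm:main} becomes
\begin{equation}
g-\frac v{n!}\leq n+\alpha\,(f-2),\qquad\text{where }\ \alpha=\frac{1-1/n!}{n-1}.
\label{eq:goal}
\end{equation}
For $n=2$ Pick's formula gives $g-v/2=s/2+1$. Hence \eqref{eq:goal} holds, with equality if $f=s$.

For $n\geq3$ we need two combinatorial results. The first is Barnette's lower bound theorem \cite{Ba} (see also \cite{Ka}): if a simplicial $(d-1)$-sphere, $d\geq2$, has $k$ vertices and $l$ simplices of dimension $d-1$, then
\begin{equation}
k\leq d+\frac{l-2}{d-1}.
\label{eq:barnette}
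\end{equation}
We fix a triangulation $\mathcal T$ of the boundary of $P$ whose vertices are the $b$ lattice points on it. It has at most $s$ simplices of dimension $n-1$, and so
\begin{equation}
b\leq n+\frac{s-2}{n-1}.
\label{eq:boundary}
\end{equation}
The second concerns the Ehrhart polynomial $\LE(kP)=\sum_{i=0}^nh_i\binom{k+n-i}{n}$. The $h_i$ are non-negative integers satisfying (see \cite{BR})
\begin{equation}
h_0=1,\quad h_1=g-n-1,\quad h_n=g-b,\quad \sum_{i=0}^n h_i=v,\quad\sum_{i=0}^n(n+1-2i)h_i=s.
\label{eq:ehrhart}
\end{equation}
Hibi \cite{Hi} proved that $h_i\geq h_1$ for $1\leq i\leq n-1$ if $h_n>0$. Therefore
\begin{equation}
v\geq 1+(n-1)(g-n-1)+(g-b)\geq n+1\qquad\text{if } g>b.
\label{eq:hibi}
\end{equation}

Suppose first that $P$ has no interior lattice points, i.e., $g=b$. Then \eqref{eq:blichfeldt}, \eqref{eq:boundary} and \eqref{eq:fs} give
\begin{equation}
g-n-\frac v{n!}\leq\Bigl(1-\frac1{n!}\Bigr)(g-n)\leq\alpha\,(s-2)\leq\alpha\,(f-2).
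\label{eq:hollow}
\end{equation}
This is \eqref{eq:goal}, and equality forces $g=v+n$ and $f=s$. Conversely, if a lattice polytope satisfies $g=v+n$, then $h_2=\dots=h_n=0$ by \eqref{eq:ehrhart}, whence $g=b$ and $s=(n-1)v+2$. If in addition $f=s$, equality holds throughout \eqref{eq:hollow}.

Such polytopes exist for all $n\geq 2$. We equip $\R^n$ with the Euclidean structure in which the linear form $\sum y_ix_i$ has squared norm $\sum_{i\leq j}y_iy_j$, and take the lattice $\Z^n$. The forms $x_i$ and $x_i-x_j$, $i\ne j$, have norm $1$, so they are shortest vectors of the polar lattice. Given $N\geq n+1$, write $N=nk+j$ with $k\geq1$ and $1\leq j\leq n$, and let
\begin{equation}
P_N=\{x\in\R^n: x_1\geq x_2\geq\dots\geq x_n\geq x_1-1,\ x_n\geq0,\ x_j\leq k\}.
\label{eq:example}
\end{equation}
Its lattice points are $p_0,\dots,p_{N-1}$, where $p_0=0$ and $p_l=p_{l-1}+e_l$, the index of $e_l$ being read modulo $n$. The hyperplanes $x_i\in\Z$ cut $P_N$ into the $N-n$ simplices $\conv\{p_l,\dots,p_{l+n}\}$, each of normalized volume $1$. Thus $P_N$ is a lattice polytope with $g=N=v+n$ and $f=s$. This proves the last assertion of the theorem.

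Let us call $P$ \emph{critical} if $n\geq3$, $g>b$, and $g-v/n!\geq n+\alpha(f-2)$. All that remains of Theorem \ref{thm:main} is to show that there are no critical polytopes. The next two lemmas bound their ratio $q$ from above and from below.

\begin{lemma}\label{lem:upper}
A critical polytope satisfies $f<v+n$ and $q<(2n+1)/(n+1)$. For $n=3$ it satisfies $f\leq\frac23v+\frac{10}3$.
\end{lemma}

\begin{proof}
By \eqref{eq:hibi} we have $ng\leq v+b+n^2-2$. With \eqref{eq:boundary} and $s\leq f$ this gives
\begin{equation*}
g\leq n+\frac{v+n-2}{n}+\frac{f-2}{n(n-1)}.
\end{equation*}
Since $P$ is critical, it follows that
\begin{equation*}
\Bigl(\frac1n-\frac1{(n-1)\,n!}\Bigr)(f-2)\leq\frac{v+n-2}n-\frac v{n!}.
\end{equation*}
For $n=3$ this is the last assertion. In general, $v\geq n+1$ implies $v>(v+n-2)/(n-1)$. Inserting this in the term $v/n!$ gives $f-2<v+n-2$, and then $q<1+n/(n+1)$.
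\end{proof}

Let $B_n$ be the unit ball and $\kappa_n$ its volume. By the Brunn--Minkowski theorem \cite{Sc}, $\vol(P+rB_n)^{1/n}$ is concave in $r\geq0$, so it lies below its tangent at $r=0$. As $q=\F(P)/(n\,\vol(P))$, this says
\begin{equation}
\vol(P+rB_n)\leq\vol(P)\,(1+qr)^n.
\label{eq:bm}
\end{equation}
We write $j_\nu$ for the first positive zero of the Bessel function $J_\nu$, and $\widehat u(\xi)=\int u(x)e^{-2\pi i x\cdot\xi}dx$ for the Fourier transform.

\begin{lemma}\label{lem:lower}
Let $\mu\geq j_{n/2-1}/\pi$ and $q_0>0$ satisfy
\begin{equation}
\frac{(1+\mu q_0)^n-1}{q_0}\leq\frac{n!-1}{n-1}.
\label{eq:threshold}
\end{equation}
Then every critical polytope has $q>q_0$.
\end{lemma}

\begin{proof}
The covering radius of $\Lambda$ is at most $j_{n/2-1}/\pi$. This bound goes back to Yudin \cite{Yu}, and we recall the argument. Let $u$ be a smooth real function with compact support in the interior of $\frac12B_n$ and $\int u^2=1$, and let $\phi=|\widehat u|^2$. The Fourier transforms of $\phi(x)$ and of $\enorm{x}^2\phi(x)$ vanish on $\Lambda^\star\setminus\{0\}$. By Poisson's and Plancherel's formulas, for every $x$,
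\begin{equation*}
\det\Lambda\sum_{z\in\Lambda}\phi(x+z)=1,\qquad
\det\Lambda\sum_{z\in\Lambda}\enorm{x+z}^2\phi(x+z)=\frac1{4\pi^2}\int\enorm{\nabla u}^2 .
\end{equation*}
So the squared distance from $x$ to $\Lambda$ is at most $(4\pi^2)^{-1}\int\enorm{\nabla u}^2$. The infimum of this integral is the first Dirichlet eigenvalue $4j_{n/2-1}^2$ of $\frac12B_n$, and the bound follows.

Consequently the Dirichlet--Voronoi cells of the lattice points of $P$ lie in $P+\mu B_n$. Comparing volumes in the usual way (cf.~\cite[Lemma 2.1]{He}) and using \eqref{eq:bm}, we get $g\leq (1+\mu q)^n\,v/n!$. The left side of \eqref{eq:threshold} increases with $q_0$. Hence $q\leq q_0$ would imply
\begin{equation*}
g-\frac v{n!}\leq\frac f{n!}\cdot\frac{(1+\mu q)^n-1}{q}\leq\alpha f<n+\alpha\,(f-2).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n\geq9$]
Assume that $P$ is critical. We first show that $q>1.01$. Chambers \cite{Ch} proved $j_\nu\leq\sqrt{\nu+1}\,(\sqrt{\nu+2}+1)$ for $\nu>-1$, so in Lemma \ref{lem:lower} we may take $\mu=\bigl(\frac{n+1}2+\sqrt{n/2}\,\bigr)/\pi$. Bounding the square root by its tangent at $n=9$ we find
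\begin{equation*}
1+1.01\,\mu\leq 3.29+\frac{n-9}5=:d_n .
\end{equation*}
We claim that $d_n^{\,n}\leq n!/(n-1)$. For $n=9$ we have $3.29^9<45200<9!/8$. When $n$ is replaced by $n+1$, the right side is multiplied by $n-1/n$, and the left side by at most $d_{n+1}e^{n/(n+7.45)}$. The latter is less than $2d_{n+1}<n-1/n$ for $n=9,10$, and less than $e\,d_{n+1}<n-1/n$ for $n\geq11$. This proves the claim, and with it \eqref{eq:threshold} for $q_0=1.01$.

By Lemma \ref{lem:upper} we now have $1.01<q<2$ and $v<n/(q-1)$. The function $q^n/(q-1)=(q-1)^{-1}+1+q+\dots+q^{n-1}$ is convex for $q>1$, and therefore
\begin{equation}
v\,q^n<n\max\{100\cdot1.01^n,\,2^n\}=n\,2^n.
\label{eq:small}
\end{equation}
On the other hand, the isoperimetric inequality says $q^n\vol(P)\geq\kappa_n$, and Minkowski's first theorem for $\Lambda^\star$ says $\kappa_n\leq2^n/\det\Lambda$. So
\begin{equation*}
v\,q^n\geq\beta_n:=n!\,\kappa_n^2\,2^{-n}.
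\end{equation*}
We have $\beta_9>7000$, $\beta_{10}>23000$ and $\beta_{n+2}/\beta_n=\pi^2(n+1)/(n+2)>8$. Hence $\beta_n>n\,2^n$ for all $n\geq9$, which contradicts \eqref{eq:small}.
\end{proof}

\section{Proof of Lemma \ref{lem:translate} and of Theorem \ref{thm:main} for $4\leq n\leq8$}

We use the following result of Henk and Wills \cite[Lemma 1.3]{HW}: if a full-dimensional lattice polytope $Q$ is translated by a vector outside the lattice, then the number of lattice points in the translate is at most the normalized volume of $Q$.

\begin{proof}[Proof of Lemma \ref{lem:translate}]
At most $\LE(P-t)$ points $z\in P\cap\Lambda$ satisfy $z+t\in P$. For any other $z\in P\cap\Lambda$, let $y\in[0,1)$ be maximal with $z+yt\in P$. Then $z+yt$ lies in a facet $F_i$ with $a_i\cdot t>0$, and
\begin{equation*}
j=c_i-a_i\cdot z=y\,a_i\cdot t
\end{equation*}
is an integer with $0\leq j<a_i\cdot t$. If $j=0$, then $z\in\partial_tP$. Otherwise $z\in F_i-t_{ij}$, where $t_{ij}=j\,t/(a_i\cdot t)\notin\Lambda$. As $a_i$ is primitive, there is a $z_{ij}\in\Lambda$ with $a_i\cdot z_{ij}=j$. The vector $z_{ij}-t_{ij}$ is parallel to $F_i$ and does not belong to $\Lambda$. Applying the quoted result in $\aff\, F_i$ we get $\LE(F_i-t_{ij})=\LE(F_i+z_{ij}-t_{ij})\leq s_i$, and it remains to sum over $i$ and $j$.
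\end{proof}

Now let $t=(t_1,\dots,t_n)$ be a random vector whose density $\phi$ is a function of $\enorm t$ only, and put
\begin{equation*}
R(x)=\sum_{j\geq1}\Prob(x\,t_1>j),\qquad\qquad \eta=0.368>\frac{2}{\sqrt3\,\pi}.
\end{equation*}

\begin{lemma}\label{lem:average}
Let $n\geq3$. Suppose that $\det\Lambda\sum_{z\in\Lambda}\phi(x+z)\leq M$ for almost all $x\in\R^n$, and that $R(x)\leq\rho+\sigma(x-1)$ for all $x\geq1$. Then, for $0\leq\delta\leq\frac12$,
\begin{equation*}
g\leq M\frac v{n!}+(1-\delta)\Bigl(n+\frac{s-2}{n-1}\Bigr)+\delta\Bigl(n-1+\frac{\eta\, qf-2}{n-2}\Bigr)+\rho s+\sigma(f-s).
\end{equation*}
\end{lemma}

\begin{proof}
Almost surely, $t$ is parallel neither to a lattice vector nor to a facet. We take expectations in Lemma \ref{lem:translate}. The first term gives
\begin{equation*}
\E\,\LE(P-t)=\int_P\sum_{z\in\Lambda}\phi(x-z)\,dx\leq M\frac v{n!}.
\end{equation*}
By rotational invariance and \eqref{eq:fs}, the last term gives
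\begin{equation*}
\sum_{i=1}^m s_i\,R(\enorm{a_i})\leq\rho s+\sigma(f-s).
\end{equation*}
For the middle term we consider the shadow boundary $\Sigma_t=\partial_tP\cap\partial_{-t}P$. We have $\LE(\partial_tP)+\LE(\partial_{-t}P)=b+\LE(\Sigma_t)$ and $\LE(\Sigma_t)\leq b$. Since $t$ and $-t$ have the same distribution,
\begin{equation*}
\E\,\LE(\partial_tP)=\tfrac12b+\tfrac12\E\,\LE(\Sigma_t)\leq(1-\delta)\,b+\delta\,\E\,\LE(\Sigma_t).
\end{equation*}
In view of \eqref{eq:boundary} it remains to show that
\begin{equation}
\E\,\LE(\Sigma_t)\leq n-1+\frac{\eta\,qf-2}{n-2}.
\label{eq:shadow}
\end{equation}

Since no facet is parallel to $t$, the projection along $t$ maps $\Sigma_t$ homeomorphically onto the relative boundary of the projection of $P$. Moreover, $\Sigma_t$ is the union of those $(n-2)$-faces $Q=F_i\cap F_k$ for which $a_i\cdot t$ and $a_k\cdot t$ have opposite signs. For a given $Q$ this happens with probability $\theta_Q/\pi$, where $\theta_Q$ is the angle between $a_i$ and $a_k$. Let $s_Q$ be the normalized volume of $Q$. The triangulation $\mathcal T$ induces on $\Sigma_t$ a simplicial $(n-2)$-sphere with $\LE(\Sigma_t)$ vertices and at most $\sum_{Q\subset\Sigma_t}s_Q$ simplices of dimension $n-2$. So \eqref{eq:barnette} with $d=n-1$ yields
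\begin{equation*}
\E\,\LE(\Sigma_t)\leq n-1+\frac1{n-2}\Bigl(\sum_Q\frac{\theta_Q}{\pi}\,s_Q-2\Bigr),
\end{equation*}
where the sum runs over all $(n-2)$-faces of $P$.

By Steiner's formula \cite{Sc}, the left side of \eqref{eq:bm} is a polynomial in $r$ whose quadratic coefficient is $\frac12\sum_Q\theta_Q\vol_{n-2}(Q)$. The constant and the linear coefficients on the two sides of \eqref{eq:bm} agree, and hence
\begin{equation*}
\sum_Q\theta_Q\,\vol_{n-2}(Q)\leq n(n-1)\,q^2\,\vol(P).
\end{equation*}
A planar lattice without non-zero vectors shorter than $1$ has determinant at least $\sqrt3/2$. So \eqref{eq:duality} gives $\det(\aff\,Q\cap\Lambda)\geq\frac{\sqrt3}2\det\Lambda$, and we conclude that
\begin{equation*}
\sum_Q\frac{\theta_Q}\pi\,s_Q\leq\frac2{\sqrt3\,\pi}\,q^2v\leq\eta\,qf .
\end{equation*}
This proves \eqref{eq:shadow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $4\leq n\leq8$]
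We let $t_1,\dots,t_n$ be independent centred normal variables with standard deviation $\tau=2/n$ and density $\varphi$, and we determine admissible values of $\sigma$, $\rho$ and $M$.

For $c>0$ we have
\begin{equation*}
\sum_{j\geq1}j\,e^{-cj^2}\leq\sum_{j\geq1}\frac{\sinh(cj)}c\,e^{-cj^2}=\sum_{j\geq1}\frac{e^{-cj(j-1)}-e^{-cj(j+1)}}{2c}=\frac1{2c}.
\end{equation*}
With $c=1/(2\tau^2x^2)$ this gives $R'(x)=\sum_{j\geq1}j\,x^{-2}\varphi(j/x)\leq\tau/\sqrt{2\pi}$. So we may take $\sigma=0.8/n$ and any $\rho\geq R(1)=\sum_{j\geq1}\Prob(t_1>j)$.

Next, for $\ell>0$ and $y\in\R$, Poisson's formula shows that
\begin{equation*}
\ell\sum_{k\in\Z}\varphi(y+k\ell)\leq\vartheta(\ell):=\sum_{k\in\Z}e^{-2\pi^2\tau^2k^2/\ell^2},
\end{equation*}
and $\vartheta$ is increasing. We project successively along shortest vectors, as in \cite{LLS}. Let $\gamma_k$ be Hermite's constant, and let $z_1$ be a shortest non-zero vector of $\Lambda$. Then $\enorm{z_1}\leq\gamma_n$, because $\lambda_1(\Lambda)\lambda_1(\Lambda^\star)\leq\gamma_n$. The orthogonal projection $\Lambda'$ of $\Lambda$ onto $z_1^\perp$ has determinant $\det\Lambda/\enorm{z_1}$, and its polar lattice $\Lambda^\star\cap z_1^\perp$ again has $\lambda_1\geq1$. Summing first along the lines parallel to $z_1$, we bound $\det\Lambda\sum_{z}\phi(x+z)$ by $\vartheta(\gamma_n)$ times the corresponding expression for $\Lambda'$. By induction we may take any
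\begin{equation*}
M\geq\vartheta(\gamma_1)\cdots\vartheta(\gamma_n).
\end{equation*}
The classical values are $\gamma_k^k=1,\frac43,2,4,8,\frac{64}3,64,256$ for $k=1,\dots,8$ (see \cite{Ma}). The following table contains our choices of $\rho$ and $M$, together with numbers $\mu$ and $q_0$ for Lemma \ref{lem:lower}.
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccccc}
n&4&5&6&7&8\\ \hline
\rho&0.023&0.007&0.002&0.001&0.001\\
\vartheta(\gamma_1)\cdots\vartheta(\gamma_n)\approx&1.356&3.519&15.71&97.8&792\\
M&1.36&3.6&16&100&800\\ \hline
j_{n/2-1}\leq&3.832&4.494&5.136&5.764&6.381\\
\mu&1.22&1.44&1.64&1.84&2.04\\
q_0&1/4&1/2&2/3&4/5&9/10\\
\text{left side of \eqref{eq:threshold}}\leq&7.61&28.2&125&704&4649\\
\text{right side of \eqref{eq:threshold}}\geq&7.66&29.7&143&839&5759
\end{array}
\end{equation*}

Assume that $P$ is critical, and let $w=\min\{q,1\}$. Then $v\leq f/w$, and $q_0\leq w\leq1$ by Lemma \ref{lem:lower}. Furthermore,
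\begin{equation*}
qf\leq wf+\frac{n(2n+1)}{n+1}.
\end{equation*}
This is trivial for $q\leq1$, and for $q>1$ it follows from $qf=f+q(f-v)$ and Lemma \ref{lem:upper}. For each of the five values of $n$ one has
\begin{equation*}
n-1+\frac1{n-2}\Bigl(\eta\,\frac{n(2n+1)}{n+1}-2\Bigr)\leq n-\frac2{n-1}.
\end{equation*}
Since $0\leq s\leq f$, Lemma \ref{lem:average} with $\delta=0.36$ therefore gives
\begin{equation}
g-\frac v{n!}\leq n-\frac2{n-1}+\Phi(w)\,f,
\label{eq:phi}
\end{equation}
where
\begin{equation*}
\Phi(w)=\frac{M-1}{n!\,w}+\frac{0.36\,\eta\,w}{n-2}+\max\Bigl\{\frac{0.64}{n-1}+\rho,\ \frac{0.8}n\Bigr\}.
\end{equation*}
The function $\Phi$ is convex, so it suffices to evaluate it at $q_0$ and at $1$:
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccccc}
n&4&5&6&7&8\\ \hline
\Phi(q_0)\leq&0.3129&0.2325&0.1867&0.1601&0.1419\\
\Phi(1)\leq&0.3176&0.2329&0.1873&0.1605&0.1419\\
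\alpha\geq&0.3194&0.2479&0.1997&0.1666&0.1428
\end{array}
\end{equation*}
Thus $\Phi(w)<\alpha<1/(n-1)$. By \eqref{eq:phi} we get $g-v/n!<n+\alpha(f-2)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for $n=3$}

In dimension $3$ no positive $q_0$ satisfies \eqref{eq:threshold}, and so we need a density with $M=1$. We obtain it from the first Dirichlet eigenfunction of $\frac12B_3$, namely
\begin{equation*}
u(\xi)=\frac{\sin(2\pi\enorm\xi)}{\sqrt\pi\,\enorm\xi}\quad\text{for }\enorm\xi\leq\tfrac12,\qquad u(\xi)=0\quad\text{otherwise}.
\end{equation*}
It satisfies $\int u^2=1$ and $\int\enorm{\nabla u}^2=4\pi^2$. For $\enorm x=r$ we have
\begin{equation*}
\widehat u(x)=\frac2{\sqrt\pi\,r}\int_0^{1/2}\sin(2\pi y)\sin(2\pi ry)\,dy=\frac{\sin\pi r}{\pi^{3/2}\,r\,(1-r^2)}.
\end{equation*}
Let $t$ have the density $\phi=\widehat u^{\,2}$. Then $\E\enorm t^2=1$ by Plancherel's formula, and $\enorm t$ has the density
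\begin{equation*}
p(r)=\frac4{\pi^2}\,\frac{\sin^2\pi r}{(1-r^2)^2},\qquad r>0.
\end{equation*}
We also recall that, given $\enorm t=r$, the coordinate $t_1$ is uniformly distributed on $[-r,r]$.

\begin{lemma}\label{lem:three}
This random vector satisfies the hypotheses of Lemma \ref{lem:average} with $M=1$, $\sigma=\frac14$ and $\rho=0.0431$.
\end{lemma}

\begin{proof}
The function $\widehat\phi=u*u$ is non-negative and vanishes for $\enorm\xi\geq1$. Hence all non-constant terms in the Fourier series of $\sum_z\phi(x+z)$ vanish, and $M=1$ is admissible.

The density $h(y)=\int_{|y|}^\infty p(r)/(2r)\,dr$ of $t_1$ is continuous and $O(y^{-4})$, and $\widehat h$ is non-negative and supported in $[-1,1]$. Let $\omega(y)=|y|\,h(y)$. The Fourier transform of $|y|e^{-\varepsilon|y|}$ is $2\,\mathrm{Re}\,(\varepsilon+2\pi i\xi)^{-2}$. Convolving it with $\widehat h$ and letting $\varepsilon\to0$, we find
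\begin{equation*}
\widehat\omega(\xi)=-\frac1{2\pi^2}\int_{-1}^1\frac{\widehat h(\zeta)}{(\xi-\zeta)^2}\,d\zeta\leq0\qquad\text{for }|\xi|>1.
\end{equation*}
Both $\omega$ and $\widehat\omega$ are continuous and decay at least quadratically, so Poisson's formula applies. For $x>1$ it gives
\begin{equation*}
2R'(x)=\frac1x\sum_{j\in\Z}\omega(j/x)=\sum_{k\in\Z}\widehat\omega(kx)\leq\widehat\omega(0)=\E|t_1|=\tfrac12\,\E\enorm t\leq\tfrac12 .
\end{equation*}
Hence $R(x)\leq R(1)+\frac14(x-1)$ for $x\geq1$, and it remains to estimate
\begin{equation*}
R(1)=\int_1^\infty\frac{p(r)}{2r}\sum_{1\leq j\leq r}(r-j)\,dr .
\end{equation*}
On $[1,2]$ we put $r=1+y$ and use $\sin\pi y\leq4y(1-y)$. This part of the integral is at most
\begin{equation*}
\begin{split}
\frac{32}{\pi^2}\int_0^1\frac{y(1-y)^2}{(1+y)(2+y)^2}\,dy
&=\frac{32}{\pi^2}\int_0^1\Bigl(1-\frac4{1+y}-\frac3{2+y}+\frac{18}{(2+y)^2}\Bigr)dy\\
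&=\frac{32}{\pi^2}\,(4-\ln54)<0.0358 .
\end{split}
\end{equation*}
For $r\geq2$ the inner sum is at most $\frac12(r-\frac12)^2\leq\frac12(r^2-1)$. The function $\psi(r)=1/(r(r^2-1))$ is convex there, so two integrations by parts give
\begin{equation*}
\int_2^\infty\psi(r)\cos2\pi r\,dr=\frac1{4\pi^2}\int_2^\infty\psi''(r)(1-\cos2\pi r)\,dr\geq0 .
\end{equation*}
Thus the remaining part of $R(1)$ is at most
\begin{equation*}
\frac1{\pi^2}\int_2^\infty\psi(r)\sin^2\pi r\,dr\leq\frac1{2\pi^2}\int_2^\infty\psi(r)\,dr=\frac{\ln(4/3)}{4\pi^2}<0.0073 .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=3$]
Assume that $P$ is critical. By Lemma \ref{lem:upper} and \eqref{eq:hibi} we have $f\leq\frac23v+\frac{10}3$ and $v\geq4$. Hence $q\leq\frac32$ and
\begin{equation*}
qf\leq\tfrac23f+\tfrac{10}3q\leq\tfrac23f+5 .
\end{equation*}
We apply Lemma \ref{lem:average} with $\delta=\frac12$ and the constants of Lemma \ref{lem:three}. Using $s\leq f$ we obtain
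\begin{equation*}
g-\frac v6\leq1+\frac f4+\rho s+\frac\eta2\,qf\leq1.92+0.4158\,f<\frac{13}6+\frac5{12}\,f=3+\alpha\,(f-2).
\end{equation*}
This contradiction completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{The inequality without an additive constant}

As before, it is enough to consider a lattice polytope $P$. We write \eqref{eq:goal} in the form
\begin{equation}
g-\frac v{n!}\leq\chi(f)\,f,\qquad\text{where }\ \chi(f)=\alpha+\frac{n-2\alpha}f,
\label{eq:homogeneous}
\end{equation}
and note that $\chi$ is decreasing.

\begin{proof}[Proof of Corollary \ref{cor:conjecture}]
By \eqref{eq:fs} we have $\chi(f)\leq\chi(n+1)=1-1/(n+1)!$. The simplex $P_{n+1}$ from \eqref{eq:example} has $g=f=n+1$ and $v=1$, so it gives equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integral}]
For $n\geq3$ we have $\frac{n+2}{n+1}\leq\frac54<\frac{2n}{n+\sqrt n}$. So if $f\geq2n$, then
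\begin{equation*}
\chi(f)\leq\frac{n+2-2/n!}{2n}\leq\frac{n+2}{n+1}\cdot\frac{n+1-1/n!}{2n}<\frac{n+1-1/n!}{n+\sqrt n},
\end{equation*}
and \eqref{eq:homogeneous} gives the assertion with strict inequality.

Now let $f<2n$. Then $b=n+1$ by \eqref{eq:boundary}, so $P$ is a simplex. After a translation its vertices are $z_0=0,z_1,\dots,z_n$. We number the facets so that $F_i$ is opposite to $z_i$, and put $u_i=s_ia_i\in\Z^n\setminus\{0\}$. Then $f=\sum_{i=0}^n\enorm{u_i}$ and $\sum_{i=0}^nu_i=0$. For $1\leq i,k\leq n$ the product $u_i\cdot z_k$ equals $-v$ if $i=k$, and $0$ otherwise. Hadamard's inequality and the inequality of the arithmetic and geometric means give
\begin{equation*}
v^{n-1}=|\det(u_1,\dots,u_n)|\leq(f/n)^n<2^n .
\end{equation*}
Hence $v<n+1$, and by \eqref{eq:hibi} there are no interior lattice points. It follows that $g-v/n!\leq n+1-1/n!$, with equality only if $v=1$.

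It remains to show that $f\geq n+\sqrt n$. The $u_i$ span $\R^n$ and add up to $0$, so each coordinate is non-zero in at least two of them. Thus the non-negative numbers $y_i=\enorm{u_i}^2-1$ have sum at least $2n-(n+1)=n-1$. The function $\sqrt{1+y}-1$ is increasing, strictly concave and vanishes at $0$. Therefore
\begin{equation*}
f-(n+1)=\sum_{i=0}^n\bigl(\sqrt{1+y_i}-1\bigr)\geq\sqrt n-1,
\end{equation*}
and equality requires that $n$ of the $u_i$ have length $1$. In that case the edges at one vertex of $P$ are parallel to the coordinate axes, and $v=1$ means that $P$ is an image of $S_1$ under an isometry of $\Z^n$. Conversely, $S_1$ has $g=n+1$, $v=1$ and $f=n+\sqrt n$.
\end{proof}

\begin{remark}
The weight of the surface area in Theorem \ref{thm:main} is asymptotically optimal even if only $\Z^n$ is considered. The prism $\conv\{0,e_1,\dots,e_{n-1}\}+[0,k\,e_n]$, for an integer $k\geq1$, has
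\begin{equation*}
g-\frac v{n!}=n+nk\Bigl(1-\frac1{n!}\Bigr),\qquad f=2+k(n-1)\bigl(n-1+\sqrt{n-1}\,\bigr).
\end{equation*}
So for $\Z^n$ this weight cannot be multiplied by a number less than $n/(n-1+\sqrt{n-1}\,)$, whatever the additive constant.
\end{remark}

\end{document}
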